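# The Laplace–Runge–Lenz vector forces a Jordan algebra: a classification of Kepler problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng constructed Kepler problems from Euclidean Jordan algebras and proposed that these algebras are the source of the hidden symmetry. We prove the converse to his construction: on any Riemannian cone, the Laplace–Runge–Lenz (LRL) components form a Euclidean Jordan algebra. When the link of the cone is complete, a single component confines the metric, the gauge field and the inverse-square potential to an explicit list. The geometric part is an Obata theorem for all compact rank-one symmetric spaces, and it settles the equality case of Ros's eigenvalue inequality. We also realize every nontrivial unitary lowest weight representation of the conformal group, scalar or not, on the bound states of a Kepler problem.

## 1. Introduction

### Setting

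Let $(N,g)$ be a connected Riemannian manifold of dimension $n\ge1$, without boundary. Its cone is $C=(0,\infty)\times N$ with metric $dr^2+r^2g$. All data are smooth, and Laplacians are nonnegative.

A **Kepler system** over $N$ consists of a Hermitian bundle $E\to N$ of finite positive rank, a unitary connection $\nabla$, and a Hermitian endomorphism $W$. Pull these back to $C$ and form the Hamiltonian $\nabla^*\nabla+W/r^2-\alpha/r$. After multiplying sections by $r^{n/2}$, it becomes
$$H_\alpha=-\partial_r^2+\frac{\Lambda}{r^2}-\frac\alpha r,\qquad \Lambda=\nabla^*\nabla+W+\frac{n(n-2)}4\quad\text{on }N .$$

An **LRL operator with axis** $f\in C^\infty(N,\mathbb R)$ is a differential operator $R_0-\alpha f$, with $R_0$ independent of $\alpha$, that commutes with $H_\alpha$ for every $\alpha$. Let $V(\Lambda)$ be the space of axes. It contains the constants. For the hydrogen atom it also contains the functions $x_i/r$.

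Let $V(N)$ be the space of real functions $f$ on $N$ such that
$$(f\circ\gamma)'''+(f\circ\gamma)'=0\quad\text{for every unit-speed geodesic }\gamma. \tag{1}$$

Finally, let $V$ be a Euclidean Jordan algebra with unit $e$, associative inner product $\langle\,|\,\rangle$ and symmetric cone $\Omega$. A **canonical cone** is a nonzero orbit of the connected structure group in $\overline\Omega$, with cometric $\langle x|uv\rangle/\langle x|e\rangle$ on the differentials of $\langle u|x\rangle$ and $\langle v|x\rangle$. Its tangent space at $x$ is $Vx$. For simple $V$ these are Meng's cones $\mathcal C_k$ of elements of rank $k$ [1, §4.1].

### Previous results

*Kepler problems.* Systems with LRL operators were constructed by McIntosh–Cisneros and Zwanziger in $\mathbb R^3$ and by Iwai in $\mathbb R^5$ [5]. Meng constructed them in all dimensions and over the projective spaces [2–4], and on all canonical cones without gauge fields [1]. His systems in [1] realize the scalar unitary lowest weight representations. I know of no earlier result showing that these lists are complete, or deriving a Jordan algebra from the existence of an LRL vector.

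*Representations.* The Laplace transform gives $L^2$-models of lowest weight representations, including vector-valued ones [6]. For the holomorphic discrete series, the Lie algebra action is described in [7].

*Rigidity.* The theorems of Obata, Tanno, Gallot and Maeda [8] characterize spheres and complex or quaternionic projective spaces. They prescribe the whole tensor $\nabla^2f$ or $\nabla^3f$, and the projective cases assume a complex or quaternionic structure. Equation (1) prescribes only the symmetric part of $\nabla^3f$. Ros [9] met (1) in the equality case of an eigenvalue inequality and asked which manifolds attain equality. Ranjan and Santhanam [10] obtained rigidity for spheres and real projective spaces, and for the other spaces under additional hypotheses. The recent preprint [11] on the Blaschke conjecture has a different hypothesis and is not used here.

### New results

**Theorem 1 (the Jordan algebra).** *Let $N$ be arbitrary.*

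*(a) $V(N)$ is a finite-dimensional Euclidean Jordan algebra under*
$$f\bullet h=fh+\langle\nabla f,\nabla h\rangle .$$
*For every Kepler system, $V(\Lambda)$ is a unital subalgebra.*

*(b) Let $U(r)$ be nonconstant. Consider the integrals of $\frac12(p_r^2+|p|^2/r^2)+U(r)$ of degree at most two in the momenta, modulo the Hamiltonian and the integrals of the geodesic flow of $N$. This quotient is zero unless, up to an additive constant, $U=-\alpha/r$ or $U=\omega r^2$. In these cases it is $V(N,g)/\mathbb R$ and $V(N,4g)/\mathbb R$ respectively.*

*(c) Every unital subalgebra $V\subset V(N)$ gives a map $\Phi:C\to\overline\Omega$. On a dense open set, $\Phi$ is locally a Riemannian submersion to a canonical cone of $V$. If the differentials $df$, $f\in V$, span $T^*N$ everywhere, then $\Phi$ is a local isometry into one canonical cone.*

**Theorem 2 (rigidity of the metric).** *Let $N$ be complete, with $n\ge2$. If (1) has a nonconstant solution, the universal cover $\widetilde N$ is one of the following spaces.*

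| $\widetilde N$ | $V(\widetilde N)$ |
|---|---|
| $S^n$ of radius 1 | the spin factor $\mathbb R\oplus\mathbb R^{n+1}$ |
| $S^n$ of radius 2 | $\mathcal H_{n+1}(\mathbb R)$ |
| $\mathbb CP^m$ or $\mathbb HP^m$, $m\ge2$ | $\mathcal H_{m+1}(\mathbb C)$ or $\mathcal H_{m+1}(\mathbb H)$ |
| $\mathbb OP^2$ | $\mathcal H_3(\mathbb O)$ |

*The projective spaces carry their symmetric metrics, with curvature in $[\frac14,1]$.*

**Corollary (Ros's question).** *Let $N$ be closed, with $n\ge2$, with $2\pi$-periodic geodesic flow and $\mathrm{Ric}\ge\ell g$. If equality holds in Ros's bound $\lambda_1\ge(2\ell+n+2)/3$, then $\widetilde N$ is a compact rank-one symmetric space.*

**Theorem 3 (classification).** *Let $N$ be complete and simply connected, with $n\ge2$. A Kepler system over $N$ has an LRL operator with nonconstant axis if and only if, up to isometry and unitary gauge equivalence, it is a direct sum of systems from the following list.*

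1. *$N$ is the unit sphere and $E=\mathrm{Spin}(n+1)\times_{\mathrm{Spin}(n)}\sigma$ has its canonical connection.*
   - *If $n=2l$, then $\sigma$ has highest weight $(|\mu|,\dots,|\mu|,\mu)$ with $\mu\in\frac12\mathbb Z$, and $W=\mu^2+(l-1)|\mu|$.*
   - *If $n$ is odd, then either $\sigma$ is trivial and $W=0$, or $\sigma$ is the spin representation and $W=(n-1)/4$.*
2. *$N=S/G$, where $S$ is the sphere of radius 2 in $\mathbb F^{m+1}=\mathbb R^d$, $m\ge 2$, and $G=\{1\},U(1),Sp(1)$ for $\mathbb F=\mathbb R,\mathbb C,\mathbb H$. Here $E=S\times_G\sigma$ with $\sigma$ irreducible, and $\Lambda=\Delta_S+d(d-4)/16$ acting on equivariant functions.*
3. *$N=\mathbb OP^2$, $E$ is the trivial flat line bundle, and $W=-26$.*

*In all these cases $V(\Lambda)=V(N)$.*

These are the systems of [2–5], so the known list is complete, and one LRL component implies all the others. For example, in $\mathbb R^3\setminus0$ one component forces a unitary gauge field pulled back from $S^2$ to be a sum of Dirac monopoles, with $W=\mu^2$.

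For the last theorem, let $V$ be simple of rank at least two. Let $\mathrm{Co}(V)$ be its simply connected conformal group, with Lie algebra generators $X_u,Y_u,S_{uv}$ as in [1].

**Theorem 4 (magnetic charges in every rank).** *Let $\pi$ be any nontrivial irreducible unitary lowest weight representation of $\mathrm{Co}(V)$. There is a Kepler system on some $\mathcal C_k$, with $V\subset V(\Lambda)$, that has the following property. For $\alpha>0$, $H_\alpha$ has a self-adjoint realization whose space of bound states is unitarily identified with the space of $\pi$. The eigenspace of $i(X_e+Y_e)$ with eigenvalue $2\epsilon$ corresponds to the energy $-\alpha^2/4\epsilon^2$.*

Completeness is necessary in Theorems 2 and 3. Formula (5) below gives many other local metrics, and $W=1/\sin^2t$ on $S^2$ minus the poles has the axis $\cos t$. Matrix-valued axes are not considered here.

## 2. Proof of Theorem 1

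The following lemma is a variant of Tits's construction of Jordan algebras from $\mathfrak{sl}_2$-actions [12]. A related Jordan product occurs for quadratic invariants of foliations of Euclidean space [13].

**Lemma 5.** *Let $F\mapsto F'$ be a derivation of a real Lie algebra, and let $\mathfrak a$ be an abelian subalgebra with $[\mathfrak a',\mathfrak a]\subset\mathfrak a$. Then $\mathcal J=\{F\in\mathfrak a:F'''=0\}$ is a Jordan algebra under $F*G=[F',G]$.*

*Proof.* Let $F,G\in\mathcal J$. Differentiating $[F,G]=0$ once, twice and four times gives
$$F*G=G*F,\qquad [G'',F]-[F'',G]=2[F',G'],\qquad [F'',G'']=0 .$$
Hence $(F*G)'''=3[F'',G'']=0$, so $\mathcal J$ is closed under $*$.

Now take $G=F*F$. Then $G'=[F'',F]$ and $G''=[F'',F']$. The Jacobi identity gives
$$[G',F']=[G'',F]-[F'',G]=2[F',G'].$$
Thus $[F',G']=0$. So multiplication by $F$ commutes with multiplication by $F*F$, which is the Jordan identity. ∎

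**Part (a), classical case.** On $T^*N$ let $q=|p|^2$, and let $D$ be differentiation along the geodesic flow. Equation (1) reads $D^3f+qDf=0$.

Apply Lemma 5 to the Poisson algebra of $T^*C$. Take $\mathfrak a=\{rf:f\in C^\infty(N)\}$, and let the derivation be the Hamiltonian vector field of $\frac12(rp_r^2+q/r)$. For $F=rf$,
$$F'=rp_rf+Df,\qquad F''=\tfrac12\Big(rp_r^2+\frac qr\Big)f+p_rDf+\frac{D^2f}r,\qquad F'''=\frac{D^3f+qDf}{r^2}.$$
Also $\{F',rh\}=r(f\bullet h)$, with the convention $\{p,x\}=1$. So $V(N)$ is a Jordan algebra with unit $1$.

If the 2-jet of a solution of (1) vanishes at a point, the solution vanishes nearby, and hence everywhere by connectedness. So $V(N)$ is finite-dimensional. It is formally real because $f\bullet f\ge f^2$. Therefore it is Euclidean [14, Ch. VIII].

**Part (a), quantum case.** For real $f$ put $Z=[\Lambda,f]$ and
$$T=\big[\Lambda,\ [\Lambda,[\Lambda,f]]-2(\Lambda f+f\Lambda)\big],\qquad R=-Z\partial_r+\frac{[\Lambda,Z]}{2r}-\alpha f. \tag{2}$$
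Expanding the commutator gives $[H_\alpha,R]=T/2r^3$. So $T=0$ implies $f\in V(\Lambda)$.

Conversely, an LRL operator with axis $f$ has the form $R+B$, with $B$ independent of $\alpha$ and $[H_\alpha,B]=-T/2r^3$. The coefficient of $\alpha$ gives $[1/r,B]=0$, so $B$ is a family $B(r)$ of operators on $N$. The coefficient of $\partial_r$ then shows that $B(r)$ is constant. What remains is $[\Lambda,B]/r^2=-T/2r^3$, so $T=0$. Thus
$$f\in V(\Lambda)\iff T=0. \tag{3}$$

Now apply Lemma 5 to differential operators, with the derivation $[X,\cdot]$, where $X=-r\partial_r^2+\Lambda/r$. For $F=rf$,
$$F'=-2rf\partial_r+Z,\qquad F''=-2Z\partial_r-2fX+\frac{[\Lambda,Z]}r,\qquad F'''=\frac T{r^2}. \tag{4}$$
Also $[F',rh]=-2r(f\bullet h)$. So $V(\Lambda)$ is closed under $\bullet$. The third-order symbol of $T$ is a nonzero constant multiple of $D^3f+qDf$, so $V(\Lambda)\subset V(N)$.

**Part (b).** The time derivative is $p_r\partial_r+(q/r^3-U')\partial_{p_r}+D/r^2$. The parts of an integral that are odd and even in the momenta are conserved separately.

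For an odd integral $ap_r+b$ we get $a_r=0$ and $aU'=0$. So $a=0$, and then $b_r=Db=0$.

Write an even integral as $ap_r^2+2bp_r+c+w$, where $a,b,c,w$ have degrees $0,1,2,0$ in $p$. The terms of its derivative that contain $p_r$ give
$$a_r=0,\qquad b=\frac{Da}{2r}+\xi,\qquad c=\frac{aq+\frac12D^2a}{r^2}+\frac{2D\xi}r+c_0,\qquad w=2aU+w_0,$$
with $\xi,c_0,w_0$ independent of $r$. The remaining terms vanish exactly when
$$D^3a+4qDa=0,\qquad D^2\xi+q\xi=0,\qquad Dc_0=0,\qquad Dw_0=(rU'-2U)Da+2r^2U'\xi .$$
Differentiate the last equation in $r$ and apply $D^2+q$. This gives $(rU'-2U)'Da=0$, and hence also $(r^2U')'\xi=0$.

Up to an additive constant, $Da\not\equiv0$ therefore forces $U=\omega r^2$, and $\xi\not\equiv0$ forces $U=-\alpha/r$. The case $Da=\xi=0$ gives exactly the integrals that we factor out.

If $U=\omega r^2$, the conditions on $a,\xi,w_0$ say that $\xi=0$, $w_0$ is constant and $a\in V(N,4g)$. If $U=-\alpha/r$, they say that $a$ is constant, $\xi=Dw_0/2\alpha$ and $w_0\in V(N,g)$.

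**Part (c).** Define $\Phi$ by $\langle\Phi(r,y)|f\rangle=rf(y)$ for $f\in V$. Since $\langle\Phi|f\bullet f\rangle\ge0$ and $\overline\Omega$ is self-dual, $\Phi$ takes values in $\overline\Omega$. On $C$ we have
$$\langle d(rf),d(rh)\rangle=f\bullet h=\frac{\langle\Phi|f\bullet h\rangle}{\langle\Phi|1\rangle}.$$
So $d\Phi$ sends $r\nabla(rf)$ to $f\bullet\Phi$. These gradients span $(\ker d\Phi)^\perp$. Hence the image of $d\Phi$ is $V\bullet\Phi$, the tangent space of the orbit through $\Phi$.

On the dense open set where the rank is locally constant, the local image of $\Phi$ is a submanifold whose tangent spaces are spanned by the fields $x\mapsto f\bullet x$. It is therefore open in an orbit. The displayed formula says that the submersion is Riemannian. If the $df$ span $T^*N$, then $d\Phi$ is injective everywhere, and connectedness gives a single orbit. ∎

## 3. Proof of Theorem 2

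**The models.** Each space in the table is, or doubly covers, the manifold of primitive idempotents of the listed algebra. Its unit-speed geodesics map to curves $v_0+v_1\cos t+v_2\sin t$ in that algebra. So the linear functions $c\mapsto\operatorname{tr}(uc)$ satisfy (1).

There are no other solutions. Each irreducible summand of $V(N)$ under the connected isometry group contains a nonzero function that is radial about a given point $o$. By (1), such a function is $a+b\cos\operatorname{dist}(o,\cdot)$. So $V(N)$ is the sum of the constants and one irreducible summand.

An idempotent $u\ne0,e$ gives the idempotent function $\sin^2(\operatorname{dist}(\cdot,A)/2)$. Here $A$ is a point of the unit sphere, a great subsphere of the sphere of radius 2, or a projective subspace. By the spectral theorem, the identification with $V(N)$ is therefore a Jordan isomorphism.

Now let $N$ be complete with $V(N)\neq\mathbb R$. Theorem 1 and the spectral theorem give an idempotent $f\neq0,1$. This is a nonconstant solution of (1) with
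$$|\nabla f|^2=f(1-f).$$
We reconstruct $N$ from the sets $A=f^{-1}(0)$ and $B=f^{-1}(1)$. The use of such a pair together with Hopf fibrations has precedents in [10, 15].

**Step 1: two sphere bundles.** At $a\in A$ put $\Pi=2\operatorname{Hess}_af$. Taking the Hessian of the last equation gives $\Pi^2=\Pi$. Also $\Pi\ne0$, since $f$ is determined by its 2-jet. For a unit vector $v$, equation (1) gives
$$f(\exp_atv)=\langle\Pi v,v\rangle\sin^2(t/2).$$
So near $a$ the set $A$ is a submanifold with normal space $\operatorname{im}\Pi$. The same argument applies to $B$, using $1-f$.

Off $A\cup B$, write $f=\sin^2(t/2)$ with $0<t<\pi$. Then $|\nabla t|=1$, so the gradient lines of $t$ are geodesics. By completeness they extend to $[0,\pi]$. By the last display they are exactly the geodesics leaving $A$ normally, and also exactly those arriving normally at $B$. Hence
$$N\setminus(A\cup B)=(0,\pi)\times\Sigma,\qquad \Sigma=f^{-1}(\tfrac12),$$
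and $\Sigma$ is the unit normal bundle of both $A$ and $B$.

Let $\pi_1:\Sigma\to A$ and $\pi_2:\Sigma\to B$ be the projections, and put $\mathcal D_i=\ker d\pi_i$. Their fibres are unit round spheres, possibly of dimension zero. In the rest of this section we fix a component of $\Sigma$, and write $\Sigma,A,B$ for it and its images.

**Step 2: a normal form.** Write $q=p_t^2+h(t)$, where $h(t)$ is a cometric on $\Sigma$. For $u=\cos t=1-2f$ we compute
$$\kappa:=D^2u+qu=h\cos t+\tfrac12\dot h\sin t=\frac{\partial_t(h\sin^2t)}{2\sin t}.$$
Equation (1) says $0=D\kappa=p_t\dot\kappa+\frac12\{h,\kappa\}$. So $\dot\kappa=0$ and $\{h,\kappa\}=0$. Equivalently,
$$h(t)=\frac{h_1}{4\sin^2(t/2)}+\frac{h_2}{4\cos^2(t/2)},\qquad\{h_1,h_2\}=0, \tag{5}$$
where $h_1,h_2$ are independent of $t$.

We have $h_1=\lim_{t\to0}t^2h(t)$. In Fermi coordinates about $A$, this limit is the squared round norm of the restriction of a covector to $\mathcal D_1$. The same description holds for $h_2$ and $\mathcal D_2$.

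Since $h$ is positive definite, $\mathcal D_1+\mathcal D_2=T\Sigma$. So $(\pi_1,\pi_2)$ is a submersion. Let $k$ be the rank of its vertical bundle $\mathcal K=\mathcal D_1\cap\mathcal D_2$. A compact fibre of $\pi_1$ maps submersively to $B$, so its image is open and closed. Hence $B$ and $\Sigma$ are compact.

**Step 3: expanding the bracket.** Choose local coordinates $a^j$ on $A$ and $b^i$ on $B$. Let $\xi_i\in\mathcal D_1$ be the lift of $\partial/\partial b^i$ that is orthogonal to $\mathcal K$ in the round metric of $\mathcal D_1$. Define lifts $\eta_j\in\mathcal D_2$ of $\partial/\partial a^j$ in the same way. Complete these to a frame by fields $\zeta_\mu$ in $\mathcal K$. All brackets of these fields lie in $\mathcal K$.

Regard vector fields as linear functions on $T^*\Sigma$. Then
$$h_1=\sum\beta_1^{ij}\xi_i\xi_j+Q_1(\zeta),\qquad h_2=\sum\beta_2^{ij}\eta_i\eta_j+Q_2(\zeta),$$
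with all four forms positive definite. Sort $\{h_1,h_2\}=0$ by degree in $\xi,\eta,\zeta$.

- The terms $\xi^2\eta$ and $\xi^2\zeta$ show that $\beta_1$ depends locally only on $b$.
- The terms $\xi\eta^2$ and $\eta^2\zeta$ show that $\beta_2$ depends locally only on $a$.
- The terms $\xi\eta\zeta$ give $[\xi_i,\eta_j]=0$.
- The terms $\xi\zeta^2$ and $\eta\zeta^2$ give $\{\xi_i,Q_2\}=0$ and $\{\eta_j,Q_1\}=0$.

**Step 4: $Q_1=Q_2$.** Suppose $k\ge1$. Let $\lambda$ be the maximum or the minimum of $Q_2/Q_1$ on $\mathcal K^*\setminus0$ over the compact manifold $\Sigma$. Extend an extremal covector to $p\in T^*\Sigma$ by requiring it to annihilate all $\xi_i$ and $\eta_j$. Then $d(h_2-\lambda h_1)=0$ at $p$.

The flow of $h_1$ preserves $h_2-\lambda h_1$, so this differential vanishes along the whole $h_1$-orbit of $p$. Thus the flow of $h_2$ traverses the same orbit $\lambda$ times as fast.

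An $h_i$-orbit projects to a great circle in a fibre of $\pi_i$, and the projected curve has least period $\pi/\sqrt{h_i}$. Since $h_2(p)=\lambda h_1(p)$,
$$\frac{\pi}{\sqrt{\lambda h_1(p)}}=\frac{\pi}{\lambda\sqrt{h_1(p)}} .$$
So $\lambda=1$, and $Q_1=Q_2$.

**Step 5: reconstruction.** The flows of the $\xi_i$ and $\eta_j$ now carry leaves of $\mathcal K$ isometrically to leaves. Fix a leaf $S_0$. Let $S_1$ and $S_2$ be the components containing it of the fibres of $\pi_1$ and $\pi_2$. Parametrize a neighbourhood of $S_0$ by
$$(a,b,z)\mapsto\exp\Big(\sum a^j\eta_j\Big)\exp\Big(\sum b^i\xi_i\Big)z,\qquad z\in S_0 .$$
The two flows commute. So in this parametrization $\xi_i$ and $\beta_1$ are independent of $a$, while $\eta_j$ and $\beta_2$ are independent of $b$. The form $Q_1=Q_2$ is independent of both.

Consequently $h_1$ and $h_2$ near $S_0$ are determined by the two foliated round spheres $S_1,S_2$ and the isometry identifying their common leaf $S_0$. We claim that these data are determined up to isomorphism by $(k,\dim A,\dim B)$. This is clear for $k=0$, so let $k\ge1$.

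By Step 3, $\pi_2:S_1\to B$ is a Riemannian submersion for the cometric $\beta_1$. Its horizontal transport is isometric, so its fibres are totally geodesic. Passing to a cover of $B$ makes them connected. We use the following results [16].

> A Riemannian submersion of a round sphere with connected totally geodesic fibres, with fibre and base of positive dimension, is congruent to the Hopf fibration of the sphere in $\mathbb C^p$, $\mathbb H^p$ or $\mathbb O^2$. Every orientation-preserving isometry of a fibre extends to an isometry of the sphere preserving the fibration.

The same applies to $S_2$. If $\dim A=0$ or $\dim B=0$, one of the spheres equals $S_0$, and the identification carries no information. Otherwise $k\in\{1,3,7\}$.

For $k=1$, complex conjugation shows that every isometry of $S_0$ extends. So the identification is again immaterial.

For $k=3,7$, let $\mathfrak h_1,\mathfrak h_2\subset\mathfrak{so}(k+1)$ be the spans of the Killing fields $[\xi_i,\xi_j]|_{S_0}$ and $[\eta_i,\eta_j]|_{S_0}$. They are nonzero, because the horizontal distribution of a Hopf fibration is nowhere integrable. They are ideals, by the extension property. They commute, by Step 3 and the Jacobi identity.

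Since $\mathfrak{so}(8)$ is simple, $k=7$ is impossible here. For $k=3$, $\mathfrak h_1$ and $\mathfrak h_2$ must be the two different simple ideals of $\mathfrak{so}(4)$. Orientation-reversing isometries exchange these ideals, so the identification is fixed up to $SO(4)$, whose elements extend. This proves the claim.

The possible invariants are therefore:

- $k=0$;
- $\dim A=\dim B=0$;
- $k=1$ or $3$, with $\dim A$ and $\dim B$ divisible by $k+1$;
- $k=7$, with $\{\dim A,\dim B\}=\{0,8\}$.

Each possibility occurs for an idempotent on one of the models. By (5), every point of the dense set $\{0<f<1\}$ has a neighbourhood isometric to an open set in a model. So the curvature tensor of $N$ is parallel. The complete simply connected manifold $\widetilde N$ is then symmetric, and is isometric to that model. ∎

**Proof of the Corollary.** We recall Ros's argument. Let $f$ be a first eigenfunction with $\|f\|_2=1$. Apply Wirtinger's inequality to $(f\circ\gamma)'$ on each geodesic, and average over the unit tangent bundle. This gives
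$$\frac{2\|\operatorname{Hess}f\|_2^2+\lambda_1^2}{n(n+2)}\ge\frac{\lambda_1}n .$$
Bochner's formula gives $\|\operatorname{Hess}f\|_2^2\le\lambda_1^2-\ell\lambda_1$, and the bound follows. Equality forces equality in Wirtinger's inequality on every geodesic, which is (1). Theorem 2 applies. ∎

## 4. Proof of Theorem 3

Suppose $V(\Lambda)\ne\mathbb R$. By Theorems 1 and 2, $N$ is a model and $V(\Lambda)$ contains an idempotent $f\ne0,1$. We use the notation of Step 1 above, now for the whole level set $\Sigma$.

### The quantum normal form

Let $d_i$ be the fibre dimension of $\pi_i$, and put $c_i=d_i(d_i-2)/4$ and $s=\sin^2(t/2)$. The volume density of $N$ is $\sin^{d_1}(t/2)\cos^{d_2}(t/2)\,dt$ times a fixed measure on $\Sigma$.

Identify the fibres of $E$ with those of $\mathcal E=E|_\Sigma$ by parallel transport along the $t$-lines, and multiply sections by the square root of the density. Then
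$$\nabla^*\nabla=-\partial_t^2+\nabla_t^*h(t)\nabla_t+\frac{c_1}{4s}+\frac{c_2}{4(1-s)}-\frac{(d_1+d_2)^2}{16}. \tag{6}$$
Here $\nabla_t$ is the connection induced on $\mathcal E$ at level $t$. It depends smoothly on $t\in[0,\pi]$.

At $t=0$ this connection is pulled back from $A$, so it restricts to a trivial connection $\nabla^1$ on each fibre of $\pi_1$. At $t=\pi$ it gives a trivial connection $\nabla^2$ on each fibre of $\pi_2$. Let $\Delta_1,\Delta_2$ be the corresponding Laplacians along the round fibres.

Write $\Lambda=-\partial_t^2-\frac14+P(t)$, where $P(t)$ acts on $\Sigma$. For $u=\cos t$ we have $[\Lambda,u]=2\sin t\,\partial_t+\cos t$, and then
$$[\Lambda,[\Lambda,u]]-2(\Lambda u+u\Lambda)=-2\dot P\sin t-4P\cos t .$$
By (3), $f$ is an axis exactly when this operator is independent of $t$ and commutes with $P(t)$. As in (5), this means
$$P=\frac{P_1}{4s}+\frac{P_2}{4(1-s)},\qquad[P_1,P_2]=0.$$
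Let $t\to0$ and $t\to\pi$ in (6). Since $W$ is bounded, $P_i=\Delta_i+c_i$. Hence **$f$ is an axis if and only if**
$$\Lambda=-\partial_t^2-\frac14+\frac{\Delta_1+c_1}{4s}+\frac{\Delta_2+c_2}{4(1-s)}\quad\text{and}\quad[\Delta_1,\Delta_2]=0. \tag{7}$$

When $A\cup B$ has codimension at least two, it suffices to identify the system off $A\cup B$. Indeed, a unitary bundle map intertwining two operators $\Lambda$ intertwines their connections, since $[\Lambda,\varphi]=-2\nabla_{\nabla\varphi}+\Delta\varphi$. Take a small ball centred off $A\cup B$, and trivialize both bundles by radial transport. The map is constant along the dense set of rays that miss $A\cup B$, so it extends smoothly over the ball.

### The case $N=S/G$

Here $\Sigma=(S_1\times S_2)/G$, where $S_1,S_2$ are the unit spheres in complementary orthogonal subspaces of $\mathbb F^{m+1}$. Pull $\mathcal E$ back to $S_1\times S_2$. Using $\nabla^1$ along $S_1$ and $\nabla^2$ along $S_2$ defines a $G$-invariant unitary connection that is trivial along each factor. Let $\Theta$ be its curvature.

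The commutator of the two factor Laplacians has order at most two. Its second-order symbol at $(p_1,p_2)$ is a nonzero constant multiple of $\Theta(p_1^\sharp,p_2^\sharp)$. By (7) the commutator kills $G$-invariant sections, so this symbol vanishes on covectors that annihilate the $G$-orbits. Thus
$$\Theta(v_1+\xi_1,\ v_2-\xi_2)=0 .$$
Here $v_i$ is any vector on $S_i$ orthogonal to the $G$-orbit, and $\xi_i$ is the field on $S_i$ generated by any $\xi\in\operatorname{Lie}G$. It follows that
$$\Theta(v_1,v_2)=\Theta(v_1,\xi_2)=\Theta(\xi_1,v_2)=\Theta(\xi_1,\xi_2)=0 .$$
For $\mathbb F=\mathbb R,\mathbb C$ this already gives $\Theta=0$.

For $\mathbb F=\mathbb H$, one factor, say $S_1$, has dimension at least 7. Let $v,v'$ be horizontal fields on $S_1$. The Bianchi identity for $v,v',\xi_2$ reduces to $\Theta([v,v'],\xi_2)=0$. The vertical parts of these brackets span the vertical space of $S_1$. So again $\Theta=0$.

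If $\mathbb F=\mathbb R$, formula (7) shows that $\nabla$ is flat on a dense set. It is therefore flat everywhere, and trivial because $N$ is simply connected. Since $d_1+d_2=d-2$, comparison with (6) gives $\Lambda=\Delta_S+d(d-4)/16$.

If $\mathbb F=\mathbb C,\mathbb H$, the flat connection on $S_1\times S_2$ has trivial holonomy along both factors, so it is trivial. The group $G$ acts on its parallel sections by a unitary representation $\sigma$. Sections of $\mathcal E$ become $\sigma$-equivariant functions, and $\Delta_i$ becomes the ordinary Laplacian of $S_i$. Comparing (7) with (6) for the sphere $S$ gives item 2.

Conversely, the systems in item 2 satisfy (7).

### The remaining two cases

Replacing $f$ by $1-f$ if necessary, we may assume that $A$ is a point. Then $\Sigma=S^{n-1}$. Trivialize $\mathcal E$ by $\nabla^1$, so that $\Delta_1=\Delta_\Sigma$. Along $\mathcal K=\mathcal D_2$, write $\nabla^2=d+\omega$. For an orthonormal frame $e_\mu$ of $\mathcal K$,
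$$\Delta_2=\Delta_{\mathcal K}-2\omega^\sharp-\operatorname{div}\omega^\sharp-\sum_\mu\omega(e_\mu)^2 ,$$
where $\omega^\sharp$ is the dual matrix of vector fields.

The scalar vertical Laplacian $\Delta_{\mathcal K}$ commutes with $\Delta_\Sigma$. This holds for every Riemannian submersion with totally geodesic fibres [17]. A scalar operator $v+\varphi$, with $v$ a vector field, commutes with the Laplacian exactly when $v$ is Killing and $\varphi$ is constant. Applying this to each matrix entry, we find that $[\Delta_1,\Delta_2]=0$ is equivalent to the following condition:
$$\text{the entries of }\omega^\sharp\text{ are complex Killing fields, and }\sum_\mu\omega(e_\mu)^2\text{ is constant.} \tag{8}$$

**The case $N=\mathbb OP^2$.** A real Killing field of $S^{15}$ tangent to the Hopf fibres is a skew map of $\mathbb O^2$ that preserves $0\times\mathbb O$ and every line $\{(x,mx)\}$. It has the form $\operatorname{diag}(a,b)$ with $b(mx)=m\,a(x)$. Taking $m=1$ gives $a=b$. So $a$ commutes with all left multiplications. These generate $\operatorname{End}_{\mathbb R}\mathbb O$, so $a$ is scalar, and hence zero.

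Thus $\omega=0$. With $(d_1,d_2)=(15,7)$, formulas (6) and (7) give $\Lambda=\Delta_N+30$ on a trivial bundle. This is $W=-26$. Conversely, that operator satisfies (7).

**The case of the unit sphere.** Now $\mathcal K=T\Sigma$. Put $x\wedge y=xy^T-yx^T\in\mathfrak{so}(n)$. By (8),
$$\omega_x(y)=2\sigma(x\wedge y)$$
for a linear map $\sigma$ from $\mathfrak{so}(n)$ to skew-Hermitian matrices. Flatness of $\nabla^2$ says that, for orthonormal $x,y,z$,
$$[\sigma(x\wedge y),\sigma(x\wedge z)]=-\sigma(y\wedge z)=\sigma([x\wedge y,x\wedge z]).$$
Consider
$$\tau(x,y,z,w)=[\sigma(x\wedge y),\sigma(z\wedge w)]-\sigma([x\wedge y,z\wedge w]).$$
It is skew in $x,y$ and in $z,w$, and it vanishes when $z=x$. So it is alternating. For orthonormal $x,y,z,w$, the Jacobi identity for $\sigma(x\wedge y),\sigma(x\wedge z),\sigma(x\wedge w)$ gives $3\tau(x,y,z,w)=0$.

Thus $\sigma$ is a representation. It integrates to $\mathrm{Spin}(n)$; for $n=2$ this follows from the trivial holonomy of $\nabla^2$.

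The second part of (8) says that $C_\sigma=-\sum_\mu\sigma(x\wedge e_\mu)^2$ is independent of $x$. This operator is the difference of the Casimir operators of $\mathfrak{so}(n)$ and $\mathfrak{so}(x^\perp)$. So the condition holds exactly when the Casimir operator of $\mathfrak{so}(n-1)$ is scalar on each irreducible summand of $\sigma$.

Let such a summand have highest weight $\lambda$. The Casimir value on an $\mathfrak{so}(n-1)$-constituent of highest weight $\nu$ is $\sum_i\nu_i(\nu_i+n-1-2i)$. We apply the classical branching rules.

- If $n=2l$, the constituents are given by $\lambda_1\ge\nu_1\ge\lambda_2\ge\dots\ge\nu_{l-1}\ge|\lambda_l|$. The value is constant exactly when $\lambda_1=\dots=\lambda_{l-1}=|\lambda_l|$.
- If $n=2l+1$, they are given by $\lambda_1\ge\nu_1\ge\dots\ge\lambda_l\ge|\nu_l|$. The value is constant exactly when $\lambda_1=\dots=\lambda_l\in\{0,\frac12\}$.

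These are the representations in item 1. Averaging over an orthonormal basis of vectors $x$ gives $C_\sigma=\frac2n\sum_i\lambda_i(\lambda_i+n-2i)$, which is the value of $W$ listed there.

In radial gauge, the canonical connection of $\mathrm{Spin}(n+1)\times_{\mathrm{Spin}(n)}\sigma$ is $d+(1-\cos t)\sigma(x\wedge dx)=d+s\omega$. On $\Sigma$ we have
$$(1-s)\Delta_1+s\Delta_2=(d+s\omega)^*(d+s\omega)+4s(1-s)C_\sigma .$$
So by (6), with $d_1=d_2=n-1$, the operator (7) equals $\nabla^*\nabla+C_\sigma+n(n-2)/4$ for that connection. This proves both necessity and sufficiency in item 1.

Finally, in every listed system $V(\Lambda)$ is invariant under the connected isometry group of $N$. Since $V(N)/\mathbb R$ is irreducible, $V(\Lambda)=V(N)$. ∎

## 5. Proof of Theorem 4

Let $\mathscr H$ be the space of $\pi$. On smooth vectors put $\mathbf X_u=i\,d\pi(X_u)$, $\mathbf Y_u=i\,d\pi(Y_u)$ and $L_u=d\pi(S_{ue})$. The relations of [1] give
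$$[\mathbf X_e,\mathbf Y_u]=2L_u,\qquad[L_u,\mathbf Y_v]=-\mathbf Y_{uv},\qquad[L_u,\mathbf X_v]=\mathbf X_{uv}. \tag{9}$$
The $\mathbf X_u$ commute with each other, and so do the $\mathbf Y_u$. Put
$$h_u=\mathbf X_u+\mathbf Y_u,\qquad J_u^\pm=\tfrac12(\mathbf X_u-\mathbf Y_u)\mp L_u,$$
so that $[h_e,J_u^\pm]=\pm2J_u^\pm$.

We use the standard structure of a lowest weight representation. The operator $h_e$ is bounded below, with discrete spectrum and finite multiplicities. Its lowest eigenspace $\mathscr F$ is irreducible under the $h_u$ and is killed by the $J_u^-$. By the Poincaré–Birkhoff–Witt theorem, the algebraic sum of its eigenspaces is $\mathscr H_0=\mathbb C[\mathbf Y]\mathscr F$.

**Step 1: a finite-rank bundle on one cone.** This step recovers the $L^2$-models of [6] in the form we need.

Conjugating $h_e$ by $\exp(sL_e)$ shows that $e^s\mathbf X_e+e^{-s}\mathbf Y_e$ is bounded below uniformly in $s$. Letting $s\to-\infty$ gives $\mathbf Y_e\ge0$. Let $M$ be the connected subgroup whose Lie algebra is the structure algebra. Conjugation by $M$ gives $\mathbf Y_u\ge0$ for all $u\in\Omega$.

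So the joint spectral measure of the $\mathbf Y_u$ is carried by $\overline\Omega=\bigsqcup_j\mathcal C_j$, where $\mathcal C_0=\{0\}$. Mackey's imprimitivity theorem gives
$$\mathscr H=\bigoplus_jL^2(\mathcal C_j,E_j).$$
Here $E_j$ is an $M$-homogeneous Hilbert bundle, sections are taken as half-densities, and $\mathbf Y_u$ acts by multiplication by $\langle u|x\rangle$. Smooth vectors are smooth sections [18]. Put $r=\langle e|x\rangle$.

For $v\in\mathscr F$, the equation $J_u^-v=0$ and (9) give
$$L_u(e^rv)=e^r(L_u-\mathbf Y_u)v=-\tfrac12e^rh_uv .$$
The $L_u$ generate the structure algebra. So $e^r\mathscr F$ is a finite-dimensional irreducible $M$-module of sections.

The group $M$ has a connected solvable subgroup acting transitively on $\Omega$ [14, Ch. VI]. By Lie's theorem it has an eigenvector $e^rv\ne0$. The measures $\nu_j=|e^rv|^2$ on the $\mathcal C_j$ transform under this subgroup by the same character. Their Laplace transforms $\int e^{-2\langle y|x\rangle}d\nu_j(x)$ are finite at $y=e$. By transitivity they are finite on $\Omega$, and are multiples of a single function.

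The Laplace transform is injective and the $\nu_j$ are mutually singular. So only one of them, $\nu_k$, is nonzero. By irreducibility all of $\mathscr F$ lives on $\mathcal C_k$.

Since $\mathbb C[\mathbf Y]\mathscr F$ is dense, $\mathscr H=L^2(\mathcal C_k,E_k)$. The values of $\mathscr F$ span an $M$-invariant subbundle of finite rank, and by density this subbundle is all of $E_k$. Finally $k\ge1$, because the conformal algebra is simple and $\pi$ is nontrivial.

**Step 2: $\mathbf X_e$ is a differential operator.** Let $\varphi\in C_c^\infty(V)$. Write multiplication by $\varphi$ as a Fourier integral of the operators $e^{i\mathbf Y_u}$. Since $\operatorname{Ad}(\exp Y_u)$ is polynomial in $u$, this multiplication preserves smooth vectors. For an orthonormal basis $e_a$ of $V$, the relations (9) give
$$\mathbf X_e(\varphi v)=\varphi\,\mathbf X_ev+2\sum_a(\partial_a\varphi)L_{e_a}v-\sum_{a,b}\langle x|e_ae_b\rangle(\partial_a\partial_b\varphi)v .$$

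Every compactly supported smooth section is a finite sum of terms $\varphi v$ with $v\in\mathscr F$, so it is a smooth vector. Suppose a smooth vector $v$ vanishes near $x_0$. Choose $\varphi=1$ near $x_0$ with $\varphi v=0$. The formula shows that $\mathbf X_ev=0$ near $x_0$.

Thus $\mathbf X_e$ is local, and by Peetre's theorem it is a differential operator. The relation $[[\mathbf X_e,\mathbf Y_u],\mathbf Y_v]=-2\mathbf Y_{uv}$ shows that it has order two. It also shows that the principal symbol is $r$ times the canonical cometric.

**Step 3: the Kepler system.** For the canonical metric, $|dr|=1$ and $r\nabla r$ is the Euler field. By homogeneity, $\mathcal C_k$ is the Riemannian cone over $N=\{r=1\}$.

Dilations identify $\mathscr H$ with $L^2(dr/r)\otimes L^2(N,E)$, where $E=E_k|_N$, in such a way that $L_e=-r\partial_r$. By (9), the operator $\mathbf X_e+r\partial_r^2$ commutes with $r$ and is homogeneous of degree $-1$. So
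$$\mathbf X_e=-r\partial_r^2+\Lambda/r,$$
where $\Lambda$ is a symmetric operator on $N$ with principal symbol $|p|^2$.

Every such operator is $\nabla^*\nabla$ plus a Hermitian endomorphism, for a unique unitary connection. We therefore have a Kepler system. By (9), $(\operatorname{ad}\mathbf X_e)^3\mathbf Y_u=0$. So (3) and (4) give $V\subset V(\Lambda)$.

**Step 4: bound states.** Under $h_e$ and $J_e^\pm$, the space $\mathscr H_0$ is an orthogonal sum of lowest weight $\mathfrak{sl}_2$-modules. A lowest vector with $h_e\psi=2\lambda\psi$ satisfies $(\lambda-r-r\partial_r)\psi=0$. Hence
$$\psi=r^\lambda e^{-r}\chi,\qquad\lambda>0,\qquad\Lambda\chi=\lambda(\lambda-1)\chi .$$
It generates $\mathbb C[r]\psi$, which is dense in $L^2(dr/r)\otimes\chi$ by completeness of the Laguerre polynomials. So the normalized sections $\chi$ form an orthonormal basis of $L^2(N,E)$.

On $L^2(dr)\otimes\chi$, the operator $H_\alpha$ is $-\partial_r^2+\lambda(\lambda-1)/r^2-\alpha/r$. Impose the behaviour $r^\lambda(1-\alpha r/2\lambda)$ at $0$. For $\lambda,\alpha>0$ this operator is self-adjoint, and its eigenvalues are the simple eigenvalues $-\alpha^2/4(\lambda+j)^2$, $j=0,1,\dots$ [19]. The orthogonal sum over all $\chi$ is our realization of $H_\alpha$.

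We finish with the rescaling of Barut and Kleinert [20]. Let $\phi\in\mathbb C[r]\psi$ satisfy $h_e\phi=2\epsilon\phi$, so that $\epsilon=\lambda+j$. This equation says $H_{2\epsilon}\phi=-\phi$. With $\kappa=\alpha/2\epsilon$, the section $\phi(\kappa r)$ satisfies the boundary condition and is an eigenvector of $H_\alpha$ with eigenvalue $-\kappa^2$. These sections account for all eigenvectors.

Since $r=\frac12(h_e-J_e^+-J_e^-)$, every $\phi$ in the $2\epsilon$-eigenspace of $h_e$ satisfies
$$\|\phi(\kappa\,\cdot)\|^2_{L^2(dr)}=\kappa^{-1}\langle r\phi,\phi\rangle_{\mathscr H}=\kappa^{-1}\epsilon\,\|\phi\|_{\mathscr H}^2 .$$
So $\phi\mapsto(\kappa/\epsilon)^{1/2}\phi(\kappa\,\cdot)$ is isometric on each eigenspace of $h_e$. Different eigenspaces go to different, hence orthogonal, eigenspaces of $H_\alpha$. The map extends to a unitary operator from $\mathscr H$ onto the space of bound states. ∎

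For scalar $\pi$, Step 4 also supplies the isometry that is assumed in the proof of [1, Theorem 5].
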